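\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}
\newtheorem{rema}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathcal{V}}

\title{On the smooth parts of a Blaschke-Lebesgue minimizer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\centerline{\textbf{Abstract}}

\smallskip

{\small Anciaux and Guilfoyle proved that if a body in $\R^3$ locally minimizes volume among bodies of constant width $d$, then the smaller principal curvature equals $1/d$ wherever its boundary is smooth. We give an elementary proof, valid in every dimension, by sliding one diameter sideways and comparing the chords parallel to it. Neither the Wirtinger inequality nor the Brunn-Minkowski theorem is needed.}

\medskip

\centerline{\small \em MSC: 52A40, 52A15, 52A20}

\section*{Introduction}

A convex body in $\R^n$ has \emph{constant width} $d$ if each pair of opposite supporting hyperplanes bounds a slab of thickness $d$. The \emph{Blaschke-Lebesgue problem} asks which of these bodies has the least volume. In the plane the answer is the Reuleaux triangle. In $\R^3$ it is conjectured to be the two Meissner bodies; see \cite{Ni}, \cite{Ji} for recent lower bounds.

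\medskip

This note gives a short proof of the following necessary condition, whose case $n=3$, $d=2w$ is the main theorem of Anciaux and Guilfoyle \cite{AG}. A \emph{smooth part} of the boundary is a relatively open subset which is a $C^2$ hypersurface. A \emph{local minimizer} is a body of least volume among all nearby bodies of the same constant width (see Remark~\ref{top} for the choice of topology).

\bigskip

\noindent\textbf{Main Theorem:} \emph{Suppose that $B\subset\R^n$, $n\geq 2$, is a local minimizer of constant width $d$. Then at every point of a smooth part of $\partial B$ the least principal curvature is $1/d$.}

\bigskip

Earlier proofs add a small odd function to the support function of $B$, and the difficulty is to show that this can lower the volume. In \cite{AG} the volume is rewritten, by a curvature computation on the sphere, in terms of a quadratic functional. The sign of that functional comes from the Wirtinger inequality, and so from spherical harmonics. A closely related condition is due to Bayen, Lachand-Robert and Oudet \cite[Theorem 5]{BLO}. The shortest previous argument we know is that of Hynd \cite{Hy}, who derives the curvature condition for bodies which are extreme under Minkowski addition. That minimizers are extreme then follows from the Brunn-Minkowski inequality together with its equality case. Duan and Zhang \cite{DZ} use the same theorem in dimension $n$. (They also state an almost everywhere version, which we do not claim.)

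\medskip

We keep the odd perturbation of these papers, but choose it so that no such theorem is required. It slides the vertical diameter of $B$ to the left or to the right, and leaves the horizontal projection of $B$ unchanged. By convexity, each vertical chord of $B$ is then at least as long as the average of the corresponding chords of the two new bodies. This remark about bodies with a common projection is classical; see Bonnesen and Fenchel \cite[\S 50]{BF}. On the line of the old diameter both new chords are strictly shorter, because the diameter has moved away. So one of the two bodies has less volume than $B$. It is this way of obtaining the strict inequality that appears to be new. We also have no use for the $C^{1,1}$ regularity of the support function.

\section{Chords of constant width bodies}

The support function of a nonempty compact convex set $B\subset\R^n$ is $s(u)=\max_{X\in B}\langle X,u\rangle$, $u\in\R^n$. We recall the basic correspondence \cite[\S 1.7]{Sc}: support functions are exactly the convex functions on $\R^n$ which are positively homogeneous of degree one, and
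\begin{equation}\label{half}
B=\{X : \langle X,u\rangle\leq s(u)\ \text{ for all } u\}.
\end{equation}
Constant width $d$ means that
\begin{equation}\label{width}
s(u)+s(-u)=d\,|u|.
\end{equation}

Write $X=(x,z)$ and $u=(\xi,\zeta)$ in $\R^{n-1}\times\R$, and call the last direction vertical. The projection $P$ of $B$ to $\R^{n-1}$ has support function $s(\xi,0)$. Let $\ell(x)$ be the length of the vertical chord of $B$ over $x\in P$. The function $\ell$ is concave, hence continuous in the interior of $P$, and the volume of $B$ is $\V(B)=\int_P\ell$.

\medskip

From here on $B$ has constant width $d$, and $p$ is a point of a smooth part of $\partial B$, with principal curvatures $k_i$. We place $p$ at the origin, with outward normal $(0,1)$. Then $0$ is interior to $P$, and $B$ lies in the slab $-d\leq z\leq 0$ and touches both of its faces. No two points of $B$ are more than $d$ apart, since the width in the direction joining them is $d$. Hence $B$ touches the lower face at $q=(0,-d)$, and $B$ lies in the ball of center $q$ and radius $d$, whose boundary passes through $p$. Therefore
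\begin{equation}\label{diam}
\ell(0)=d \qquad\text{and}\qquad k_i\geq 1/d\ \text{ for all } i.
\end{equation}

The following standard calculation is included in Section~\ref{calc}.

\begin{lemm}\label{hess}
The functions $s(\xi,1)$ and $s(\xi,-1)$ are $C^2$ near $\xi=0$, and their Hessians at $0$ have eigenvalues $1/k_i$ and $d-1/k_i$ respectively. Moreover $s(\xi,1)=O(|\xi|^2)$.
\end{lemm}

\section{Sliding a diameter}

\begin{theo}\label{slide}
Suppose that $k_i>1/d$ for all $i$. Then there is a function $v$, smooth on $\R^n\setminus\{0\}$, such that for all small $t\neq 0$ the function $s_t=s+tv$ is the support function of a body $B_t$ of constant width $d$, and
$$\V(B_t)+\V(B_{-t})<2\,\V(B).$$
\end{theo}

\noindent\textit{Proof.} By Lemma~\ref{hess}, the Hessians of $s(\xi,\pm1)$ are uniformly positive definite on an open ball $D\subset\R^{n-1}$ centered at $0$. Choose $\psi\in C_c^\infty(D)$ with $\psi(\xi)=\xi_1$ near $0$, and put
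$$v(\xi,\zeta)=\zeta\,\psi(\xi/\zeta)\quad\text{for }\zeta\neq0,\qquad v(\xi,0)=0.$$
This function is continuous, odd and homogeneous of degree one, and it is smooth away from the origin.

For small $t$ both functions $s_t(\xi,\pm1)$ are still convex on $D$. By homogeneity, $s_t$ is convex on each of the two open cones spanned by $D\times\{\pm1\}$. Near any other nonzero point it coincides with $s$. So $s_t$ is convex on every line missing the origin, and by continuity on every line. It is thus the support function of a body $B_t$, and it satisfies (\ref{width}) because $v$ is odd.

Since $v(\xi,0)=0$, the body $B_t$ has the same projection $P$ as $B$. Denote its chord lengths by $\ell_t$. By (\ref{half}) and $s_t+s_{-t}=2s$, the midpoint of a point of $B_t$ and a point of $B_{-t}$ lies in $B$. Applying this to the upper ends, and then to the lower ends, of the chords over $x$, we get
\begin{equation}\label{chord}
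\ell_t(x)+\ell_{-t}(x)\leq 2\,\ell(x)\qquad\text{for all }x\in P.
\end{equation}

Now take $x=0$ and $t\neq0$. Since $v(0,\pm1)=0$, the body $B_t$ lies in the slab $-d\leq z\leq0$, so its chord over $0$ is a closed subsegment of $[q,p]$. But $B_t$ does not contain the origin $p$, because
$$s_t(\xi,1)=t\,\xi_1+O(|\xi|^2)$$
takes negative values. Hence $\ell_t(0)<d=\ell(0)$, and likewise for $-t$. Thus (\ref{chord}) is strict at $0$, and by continuity near $0$. Integrating it over $P$ proves the theorem. \hfill$\Box$

\section{Proof of the main theorem}

By (\ref{diam}), the least principal curvature at $p$ is at least $1/d$. If it were larger, then by Theorem~\ref{slide} one of $B_t$ and $B_{-t}$ would have less volume than $B$, for every small $t\neq0$. These bodies have constant width $d$ and tend to $B$ as $t\to0$, so $B$ would not be a local minimizer. \hfill$\Box$

\begin{rema}\label{top}
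On the unit sphere, $s_t-s=tv$ tends to zero with all its derivatives. The proof therefore applies whether ``local'' refers to the Hausdorff distance or to the $C^{1,1}$ or any $C^k$ norm of the difference of support functions. It also covers local minimizers of the ratio $\V/d^n$ with $d$ free, which is the formulation used in \cite{AG}.
\end{rema}

\section{The support function at a smooth point (proof of Lemma~\ref{hess})}\label{calc}

Near $p$, the boundary of $B$ is a graph $z=-g(x)$, where $g$ is $C^2$, $g(0)=0$, $\nabla g(0)=0$, and the Hessian $A$ of $g$ at $0$ has eigenvalues $k_i>0$. By the inverse function theorem, $\nabla g$ has a $C^1$ local inverse $x(\xi)$ with $x(0)=0$. The vector $(\xi,1)$ is an outward normal of $B$ at the point of the graph over $x(\xi)$, so
$$s(\xi,1)=\langle \xi,x(\xi)\rangle-g(x(\xi)).$$
This function vanishes at $0$ and has gradient $x(\xi)$. Hence it is $C^2$, it is $O(|\xi|^2)$, and its Hessian at $0$ is $A^{-1}$. Finally, (\ref{width}) gives
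$$s(\xi,-1)=d\sqrt{1+|\xi|^2}-s(-\xi,1),$$
which is $C^2$ near $0$, with Hessian $d\,I-A^{-1}$ at $0$. \hfill$\Box$

\end{document}
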